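\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\per}{per}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\GI}{\mathrm{GI}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
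\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathrm{F}}
\newcommand{\su}{\mathrm{S}}
\newcommand{\rich}{\mathrm{R}(v,w)}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\quotmax}{(W^K\backslash W)^{\max}}

\title{Cohen Macaulay modules and projected Richardson varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riordan lifted Leclerc's categories $\cC_{v,w}$ to the Grassmannian cluster category in the case of open positroid varieties. We construct such lifts for all open projected Richardson varieties in all partial flag varieties of simply-laced type. We prove unconditionally that the algebra of cluster characters has a dual semicanonical basis, and identify it with a factorial upper cluster algebra. For positroids we prove Riordan's conjecture on Gorenstein-injective modules and strengthen it to a derived equivalence.
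\end{abstract}

\tableofcontents

\section{Introduction}
The cluster algebras of Fomin and Zelevinsky \cite{FZ} occur as coordinate rings of many varieties attached to a simple algebraic group $G$. When $G$ is simply-laced they can be studied through the preprojective algebra $\Lambda$ of the same type. For a set $K$ of Dynkin vertices, Geiss, Leclerc, and Schr\"oer \cite{GLS08} modelled the big cell of the partial flag variety $\Fl_K$ by a subcategory of $\Mod\Lambda$. The multi-homogeneous coordinate ring of $\Fl_K$ has $|K|$ further frozen variables. Jensen, King, and Su \cite{JKS} categorified these for $\Gr(k,n)$, using the category $\CM(C)$ of Cohen--Macaulay modules over an order $C$. Demonet and Iyama \cite{DI} then did so for every $\Fl_K$.

Leclerc \cite{Lec} attached a Frobenius category $\cC_{v,w}\subseteq\Mod\Lambda$ to each open Richardson variety $C_{v,w}$. The resulting cluster structures have been studied in \cite{GL,SSB,CK,CGGLSS,Bi}. When $C_{v,w}$ is an open positroid variety, Riordan \cite{Rio} lifted $\cC_{v,w}$ to a Frobenius, stably 2-CY subcategory $\rich\subseteq\CM(C)$. Its cluster characters span an algebra $\cA_{v,w}$ which localises to the coordinate ring of the cone $\widetilde C_{v,w}$. That work is confined to Grassmannians. Its description of $\cA_{v,w}$ before localisation assumes a conjecture on supports of semicanonical basis functions, and the relation of $\cC_{v,w}$ to the Gorenstein-injective modules of the positroid is left as a second conjecture.

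In this paper we remove the restriction, remove the assumption, and prove the second conjecture. We work in a category $\cG$ of framed $\Lambda$-modules, each of which has a degree $\sum_{j\in K}\lambda_j\varpi_j$. For the Grassmannian, $\cG$ is $\CM(C)$ and the degree is the rank. Let $W^K$ be the subgroup of the Weyl group $W$ generated by the $s_i$ with $i\notin K$, and let $\quotmax$ be the set of maximal length coset representatives. For $v\in\quotmax$ and $w\geq v$ we define a subcategory $\rich\subseteq\cG$, objects $Y_j\in\rich$ for $j\in K$, and a functor $\pi\colon\rich\to\Mod\Lambda$. These pairs $(v,w)$ index all the open projected Richardson varieties in $\Fl_K$. Taking $K$ to be the whole diagram covers all of Leclerc's categories.

\begin{theorem}[Theorems \ref{lift} and \ref{loc}]
In every simply-laced type and for every $K$, the category $\rich$ is Frobenius and stably 2-CY. The functor $\pi$ induces an equivalence
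\[\rich/\langle Y_j: j\in K\rangle\cong\cC_{v,w}\]
and a triangle equivalence of stable categories. There is a cluster character $\Sigma$ on $\rich$. If $\cA_{v,w}$ is the span of its values, then inverting the characters of the projective objects in $\cA_{v,w}$ gives $\CC[\widetilde C_{v,w}]$.
\end{theorem}

Our next result describes $\cA_{v,w}$ itself. For Grassmannians its first assertion is the conditional result of \cite[Section 11]{Rio}.

\begin{theorem}[Theorems \ref{basis} and \ref{upper}]
The characters $\Sigma_M$, for $M\in\rich$ with $\pi M$ generic in an irreducible component of a representation variety, form a basis of $\cA_{v,w}$. The algebra $\cA_{v,w}$ is factorial. It is the upper cluster algebra, with frozen variables not inverted, of every cluster-tilting object of $\rich$.
\end{theorem}

The main step is to express the degree of the minimal lift of a module as the socle of its image under a sequence of reflection functors. We can then use Baumann's theorem \cite{Bau} on reflections and the semicanonical basis in place of the support conjecture. Related upper cluster algebra results are due to Cao and Keller \cite{CK}, for open Richardson varieties with frozen variables inverted, and to Francone \cite{Fra}, for Cox rings of flag varieties.

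We then return to the Grassmannian. The necklace of a positroid defines an order $B\supseteq C$ and a category $\GI(B)$ of Gorenstein-injective modules \cite{JKS3,Pre}. Let $B_{v,w}$ be the basic projective generator of $\rich$.

\begin{theorem}[Theorem \ref{GI}]
For every positroid we have $\add\pi(\GI(B))=\cC_{v,w}$, and $\pi$ induces a triangle equivalence $\underline{\GI}(B)\cong\underline{\cC}_{v,w}$. Moreover $B_{v,w}$ is a tilting $B$-module, and the inclusions into $\Mod B$ induce equivalences
\[\Db(\rich)\cong\Db(\Mod B)\cong\Db(\GI(B)).\]
\end{theorem}

The first equality is \cite[Conjecture 13.3]{Rio}. It follows that $\rich$ and $\GI(B)$ give the same cluster variables up to frozen factors (Corollary \ref{quasi}). The use of derived equivalences for such comparisons is due to Fraser and Keller and to Pressland, see \cite{Pre}. The closest result is that of Wu \cite{Wu}, who obtains a tilting $B$-module from each weakly separated relabelled necklace in the sense of \cite{FSB}. The necklace behind $B_{v,w}$ need not be weakly separated, and $B_{v,w}$ can have summands of higher rank.

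We do not decide the support conjecture itself. Nor do we prove that $\cA_{v,w}$, before localisation, is generated by cluster variables.

\begin{Notation}~
\begin{itemize}
\item The set of Dynkin vertices is $\II$, and $j\sim i$ means that $i$ and $j$ are adjacent.
\item The simple $\Lambda$-module at $i$ is $S_i$, its injective envelope is $Q_i$, and $Q_K=\bigoplus_{j\in K}Q_j$.
\item We put $\cO=\CC[[t]]$, $(-)^\vee=\Hom_\cO(-,\cO)$ and $[n]=\{1,\dots,n\}$. A lattice is a finitely generated module which is free over $\cO$.
\end{itemize}
\end{Notation}

\section{Projected Richardson varieties and Leclerc's categories}
This section collects the results that we quote. Let $G$ be simple, simply connected and simply-laced, with opposite Borel subgroups $B_\pm$ and unipotent radicals $N=N_+$ and $N_-$. Write $\mathsf e_i,\mathsf f_i$ for the Chevalley generators and put $\sx_i(\tau)=\exp(\tau\mathsf e_i)$. Following \cite{Lec}, set
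\[C^v=B_-\backslash B_-vB_+,\qquad C_{v,w}=C^v\cap(B_-\backslash B_-wB_-),\]
\[N(v)=N\cap v^{-1}N_-v,\qquad N'(v)=N\cap v^{-1}Nv.\]
We represent $s_i$ by $\dot s_i=\sx_i(1)\exp(-\mathsf f_i)\sx_i(1)$ and define $\dot v$ using a reduced expression. The map $g\mapsto B_-\dot vg$ identifies $\CC[C^v]$ with ${}^{N(v)}\CC[N]$.

Fix a non-empty $K\subseteq\II$. Let $w_0^K$ be the longest element of $W^K$, let $P^K\supseteq B_-$ be the corresponding parabolic subgroup, and put $\Fl_K=P^K\backslash G$. For $v\in\quotmax$ the cell $C^v$ embeds in $\Fl_K$, and the varieties $C_{v,w}$ with $w\geq v$ stratify $\Fl_K$ \cite{Lus98}. A tilde denotes the preimage in the $(\CC^\times)^K$-bundle $[P^K,P^K]\backslash G$.

A \emph{degree} is a weight $\lambda=\sum_{j\in K}\lambda_j\varpi_j$ with $\lambda_j\in\mathbb N$. We compare degrees coefficientwise and put $\lambda_i=0$ for $i\notin K$. The multi-homogeneous coordinate ring of $\Fl_K$ is the sum of the simple $G$-modules
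\[L(\lambda)=\{f\in\CC[G]:f(bg)=\lambda(b)f(g)\text{ for }b\in B_-\}.\]

The algebra $\Lambda$ is selfinjective and $\Mod\Lambda$ is stably 2-CY. Let $\mathcal E_i^\dagger X$ be the quotient of $X$ by the $S_i$-isotypic part of its socle. This functor preserves monomorphisms, and $\Hom(S_i,\mathcal E_i^\dagger X)=0$. For $u\in W$ define $V^u_a$ by $V^e_a=Q_a$ and $V_a^{us_i}=\mathcal E_i^\dagger V_a^u$ whenever $us_i>u$. This does not depend on the reduced expression. Put
\[\cC^u=\Sub\Big(\bigoplus_{a\in\II}V^u_a\Big),\qquad \cC_u=\{X:\Hom(X,\cC^u)=0\},\qquad\cC_{v,w}=\cC^v\cap\cC_w.\]

\begin{Theorem}[\cite{BIRS,GLS11}, {\cite[Section 3]{Lec}}]\label{cats}~
\begin{enumerate}
\item[(a)] The pair $(\cC_u,\cC^u)$ is a torsion pair. If $t_u$ is its torsion radical, then $V^u_a=Q_a/t_uQ_a$, the dimension vector of $t_uQ_a$ is $\varpi_a-u^{-1}\varpi_a$, and $\Ext^1_\Lambda(\cC^u,V_a^u)=0$.
\item[(b)] For $v\leq w$ we have $t_vQ_a\subseteq t_wQ_a$. The category $\cC_{v,w}$ is extension closed and Frobenius. Its projective objects form the additive closure of the modules $P_a=t_wQ_a/t_vQ_a$. It has a cluster structure in the sense of \cite{BIRS}.
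\end{enumerate}
\end{Theorem}

The character $\varphi_X\in\CC[N]$ of a $\Lambda$-module $X$ is defined as follows. The coefficient of $\tau_1^{a_1}\cdots\tau_m^{a_m}$ in $\varphi_X(\sx_{i_1}(\tau_1)\cdots\sx_{i_m}(\tau_m))$ is the Euler characteristic of the variety of chains $0=X_0\subseteq\dots\subseteq X_m=X$ with $X_r/X_{r-1}\cong S_{i_r}^{a_r}$. For $f\in\CC[N]$ let $\deg_if$ be the degree in $\tau$ of $f(\sx_i(\tau)g)$, for general $g\in N$.

\begin{Theorem}[\cite{Lus00,GLS05,GLS07,GLS08}]\label{chars}~
\begin{enumerate}
\item[(a)] We have $\varphi_{X\oplus X'}=\varphi_X\varphi_{X'}$. If $\Ext^1_\Lambda(X,X')\neq0$, this product is a linear combination of characters of middle terms of non-split extensions between $X$ and $X'$, in either order. If $\dim\Ext^1_\Lambda(X,X')=1$, it is the sum of the two such characters.
\item[(b)] We have $\deg_i\varphi_X=\dim\Hom(S_i,X)$. Restriction to $N$ identifies $L(\lambda)$ with the space of $f$ such that $\deg_if\leq\lambda_i$ for all $i\in\II$.
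\item[(c)] On each irreducible component $Z$ of a representation variety of $\Lambda$, the character takes a constant value $\rho_Z$ on a dense open subset. The $\rho_Z$ form the dual semicanonical basis of $\CC[N]$, and
\[\deg_i\Big(\sum a_Z\rho_Z\Big)=\max\{\deg_i\rho_Z:a_Z\neq0\}.\]
Rigid modules have open orbits, so non-isomorphic rigid modules give distinct basis elements.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{\cite[Proposition 4.2, Theorem 4.5]{Lec}}, using \cite{GLS11}]\label{leclerc}
The span of the $\varphi_U$ with $U\in\cC_{v,w}$ is $\bS_{v,w}={}^{N(v)}\CC[N]^{N'(w)}$. It has a basis consisting of the $\rho_Z$ for which the generic module of $Z$ lies in $\cC_{v,w}$. Restriction from $C^v$ to $C_{v,w}$ gives an isomorphism $\bS_{v,w}[\varphi_{P_a}^{-1}:a\in\II]\cong\CC[C_{v,w}]$.
\end{Theorem}

\section{Framed submodules}
We describe an object by its position inside an injective $\Lambda$-module. This point of view is drawn from \cite{JKS,DI} and from Lusztig's description of quiver varieties by submodules of injectives.

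Fix a Krull--Schmidt $\CC$-linear category $\cP$ whose indecomposables are $E_j$, $j\in K$, and a full linear functor $Q\colon\cP\to\Mod\Lambda$ with $Q(E_j)=Q_j$. One may always take $\cP=\add Q_K$. The degree of $\bigoplus E_j^{\lambda_j}$ is $\sum\lambda_j\varpi_j$.

\begin{Definition}
An object of $\cG$ is a pair $M=(E,X)$, with $E\in\cP$ and $X$ a submodule of $Q(E)$. We put $\deg M=\deg E$. A morphism $(E,X)\to(E',X')$ is a map $h\colon E\to E'$ with $Q(h)X\subseteq X'$. A conflation is a sequence which is split exact on the first components and exact on the second.
\end{Definition}

Arbitrary maps $X\to Q(E)$ form an exact category with these conflations. By the snake lemma $\cG$ is extension closed in it, so $\cG$ is exact. Degree is additive on conflations.

\begin{Lemma}\label{ext}
For $M=(E,X)$ and $M'=(E',X')$ we have
\[\Ext^1_\cG(M,M')\cong\coker\big(\Hom_\cP(E,E')\to\Hom_\Lambda(X,Q(E')/X')\big)\cong\Ext^1_\Lambda(X,X').\]
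In particular $\Ext^1_\cG(M,M')=0$ if and only if $\Ext^1_\cG(M',M)=0$.
\end{Lemma}

\begin{proof}
An extension is given by a submodule of $Q(E')\oplus Q(E)$ which meets $Q(E')$ in $X'$ and projects onto $X$. These submodules are the preimages of graphs of maps $X\to Q(E')/X'$. Changing the splitting of $E'\oplus E$ changes such a map by an element coming from $\Hom_\cP(E,E')$. This gives the first isomorphism. Since $Q$ is full and $Q(E')$ is injective, $\Hom_\cP(E,E')$ surjects onto $\Hom_\Lambda(X,Q(E'))$. The second isomorphism now follows from the long exact sequence of $X'\hookrightarrow Q(E')\twoheadrightarrow Q(E')/X'$.
\end{proof}

We recall the Grassmannian cluster category from \cite{JKS}. The order $C=C_{k,n}$ is the completed path algebra of the quiver with vertices $\mathbb Z/n$ and arrows $x_a\colon a-1\to a$ and $y_a\colon a\to a-1$, modulo the relations $xy=yx$ and $x^k=y^{n-k}$. We put $t=xy$, and $\CM(C)$ is the category of $C$-lattices. The rank one lattices are the $M_L$ for $L\in\binom{[n]}k$. They have $\cO$ at each vertex, with $(x_a,y_a)=(1,t)$ for $a\in L$ and $(x_a,y_a)=(t,1)$ otherwise. A $C$-module which vanishes at vertex $n$ is a module over the algebra $\Lambda$ of type $A_{n-1}$.

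\begin{Proposition}\label{grass}
In type $A_{n-1}$ with $K=\{k\}$, let $\cP$ be the category of free $\cO$-modules of finite rank and put $Q(E)=Q_k\otimes_\cO E$. Then $\cG\cong\CM(C)$ as exact categories.
\end{Proposition}

\begin{proof}
The functor $Q$ is full because $\End(Q_k)$ is generated by $t$. We have $Ce_n=M_{[k]}$ and $(e_nC)^\vee=M_{[n-k+1,n]}$, and the quotient of the second by the first is $Q_k$. For $M\in\CM(C)$ put $E=e_nM$. The adjunction maps
\[Ce_n\otimes_\cO E\longrightarrow M\longrightarrow(e_nC)^\vee\otimes_\cO E\]
are isomorphisms at vertex $n$, so they are injective. Thus $M$ amounts to $E$ together with the submodule $M/(Ce_n\otimes E)$ of $Q_k\otimes E$. A map $E\to E'$ extends to $M\to M'$, necessarily uniquely, exactly when it preserves these submodules. Exact sequences correspond because $Ce_n\otimes_\cO-$ is exact.
\end{proof}

\section{Lifting Leclerc's categories: the general case}
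From now on $v\in\quotmax$ and $w\geq v$. We follow the plan of \cite[Sections 3--5]{Rio}, with Lemma \ref{ext} replacing the computations with rank one modules. For $E\in\cP$ put
\[V(E)=V^v(E)=Q(E)/t_vQ(E)\in\Mod\Lambda,\qquad Y(E)=(E,t_vQ(E))\in\cG,\qquad Y_j=Y(E_j).\]

\begin{Definition}
Let $\fa(v)$ consist of the $(E,X)\in\cG$ with $t_vQ(E)\subseteq X$. On it define $\pi(E,X)=X/t_vQ(E)$. Define full subcategories
\[\su(v)=\{M\in\fa(v):\Ext^1_\cG(M,Y_j)=0\text{ for all }j\in K\},\qquad\rich=\{M\in\su(v):\pi M\in\cC_w\}.\]
\end{Definition}

An object of $\fa(v)$ is thus an object $E\in\cP$ with a submodule $U=\pi M$ of $V(E)$. The functor $\pi$ takes values in $\cC^v$ and is exact on conflations with terms in $\fa(v)$.

In the setting of Proposition \ref{grass} we have $Y_k=M_I$, where $I=v^{-1}[k]$. Then $\fa(v)$, $\su(v)$ and $\pi$ are the $\fa(I,n)$, $\su(I,n)$ and $\pi_I$ of \cite{Rio}. The category called $\rich$ there consists of the objects of $\su(I,n)$ with image in $\cC_{v,w}$ \cite[Section 9]{Rio}, so it agrees with ours.

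\begin{Lemma}\label{approx}
An object $M\in\fa(v)$, given by $U\subseteq V(E)$, lies in $\su(v)$ if and only if the map of functors
\begin{equation}\label{cover}
\Hom_\cP(E,-)\longrightarrow\Hom_\Lambda(U,V(-))
\end{equation}
is surjective.
\end{Lemma}

\begin{proof}
Write $M=(E,X)$. Every map $X\to V(E')$ kills the torsion submodule $t_vQ(E)$, so $\Hom(X,V(E'))=\Hom(U,V(E'))$. By Lemma \ref{ext}, the cokernel of \eqref{cover} at $E'$ is $\Ext^1_\cG(M,Y(E'))$.
\end{proof}

\begin{Proposition}\label{minimal}
Each $U\in\cC^v$ has a lift $\widetilde U\in\su(v)$ such that the objects of $\su(v)$ with image isomorphic to $U$ are precisely the $\widetilde U\oplus Y(E')$, $E'\in\cP$, up to isomorphism. We have $\widetilde{U\oplus U'}\cong\widetilde U\oplus\widetilde U'$.
\end{Proposition}

\begin{proof}
We first show that $U$ embeds in some $V(E)$. It suffices to treat $U=V^v_a$. If $v=w_0^K$, then each $s_i$ with $i\notin K$ is a right descent of $v$, so the socle of $V^v_a$ is supported on $K$. Also $V(E)=Q(E)$ by the dimension formula, and the claim follows. A general $v$ has a reduced expression beginning with one for $w_0^K$, and the functors $\mathcal E_i^\dagger$ preserve monomorphisms.

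The functor $\Hom_\Lambda(U,V(-))$ on $\cP$ is finitely generated, so it has a projective cover $\Hom_\cP(E_U,-)$. By Yoneda's lemma the cover is given by a map $U\to V(E_U)$. Every map $U\to V(E)$ factors through this one, so it is injective. By Lemma \ref{approx} it defines an object $\widetilde U\in\su(v)$. Any other surjection \eqref{cover} is the sum of the projective cover and a zero map. Finally, projective covers are additive.
\end{proof}

We call $\widetilde U$ the \emph{minimal lift} and put $\kappa(U)=\kappa_v(U)=\deg\widetilde U$. Thus $U$ has a lift of degree $\lambda$ if and only if $\lambda\geq\kappa(U)$, and this lift is unique up to isomorphism.

\begin{Proposition}\label{extcomp}
The subcategory $\su(v)$ is extension closed in $\cG$. For $M,M'\in\su(v)$ the functor $\pi$ induces an isomorphism $\Ext^1_\cG(M,M')\cong\Ext^1_\Lambda(\pi M,\pi M')$.
\end{Proposition}

\begin{proof}
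Let $(E'',X'')$ be an extension of $M=(E,X)$ by $M'=(E',X')$. We have $\Ext^1_\Lambda(t_vQ(E),X')=0$ by Lemma \ref{ext}, so the inclusion $t_vQ(E)\subseteq X$ lifts to $X''$. Hence $X''$ contains a copy of $t_vQ(E')\oplus t_vQ(E)$. This copy lies in $\cC_v$, so it is contained in $t_vQ(E'')$, and the two are equal by dimension. Thus the extension lies in $\fa(v)$. It lies in $\su(v)$ by the long exact sequence.

Put $U=\pi M$ and $U'=\pi M'$. As all extensions lie in $\fa(v)$, we may repeat the graph argument of Lemma \ref{ext} inside $V(E')\oplus V(E)$. This gives
\[\Ext^1_\cG(M,M')\cong\coker\big(\Hom_\cP(E,E')\to\Hom_\Lambda(U,V(E')/U')\big).\]
By Lemma \ref{approx} we may replace $\Hom_\cP(E,E')$ by $\Hom_\Lambda(U,V(E'))$. Since $\Ext^1_\Lambda(U,V(E'))=0$, the cokernel is $\Ext^1_\Lambda(U,U')$. The identification sends an extension to its image under $\pi$.
\end{proof}

\begin{Theorem}\label{lift}
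The category $\rich$ is extension closed in $\cG$, Frobenius and stably 2-CY. Its indecomposable projectives are the $Y_j$ and the minimal lifts of the indecomposable projectives of $\cC_{v,w}$. The functor $\pi$ induces an equivalence $\rich/\langle Y_j:j\in K\rangle\cong\cC_{v,w}$ and a triangle equivalence $\underline{\mathrm R}(v,w)\cong\underline{\cC}_{v,w}$.
\end{Theorem}

\begin{proof}
Extension closure follows from Proposition \ref{extcomp}, since $\pi$ is exact and $\cC_w$ is extension closed. The functor is essentially surjective by Proposition \ref{minimal}. It is full because, for any map $U\to U'$, the composite $U\to V(E')$ comes from a map $E\to E'$ by Lemma \ref{approx}. If $\pi(h)=0$, then $Q(h)X\subseteq t_vQ(E')$, so $h$ factors through $Y(E')\to M'$. As $\pi Y_j=0$, we obtain the first equivalence.

By Proposition \ref{extcomp}, an object of $\rich$ is projective, or injective, exactly when its image is. Proposition \ref{minimal} then gives the list of indecomposables. For $M\in\rich$, choose a conflation $U'\hookrightarrow P\twoheadrightarrow\pi M$ in $\cC_{v,w}$ with $P$ projective. Its class lifts to a conflation $\widetilde U'\hookrightarrow M''\twoheadrightarrow M$ with $\pi M''\cong P$. So there are enough projectives, and dually enough injectives.

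The first equivalence matches the projective objects, so it descends to an equivalence of stable categories. This is a triangle functor because $\pi$ is exact. The 2-CY property is inherited from $\cC_{v,w}$.
\end{proof}

\begin{Remark}
These categories consist of Cohen--Macaulay modules in every type. Let $\cP$ have the objects of $\add Q_K$ and morphism spaces $\Hom_\Lambda(-,-)\otimes_\CC\cO$, with $Q$ setting $t=0$. Then $\cG=\mathrm R(w_0^K,w_0)$ is Frobenius and its morphism spaces are $\cO$-lattices. For a projective generator $\Pi$, the functor $\Hom(\Pi,-)$ identifies $\cG$, and hence every $\rich$, with a full extension closed category of lattices over the order $\End(\Pi)^{op}$. The case $(v,w)=(w_0^K,w_0)$ is the one treated in \cite{DI}.
\end{Remark}

\section{Cluster characters for projected Richardson varieties}
Let $M=(E,X)\in\cG$ have degree $\lambda$. Since $X\subseteq Q(E)$, Theorem \ref{chars}(b) gives a unique $\Psi_M\in L(\lambda)$ which restricts to $\varphi_X$ on $N$. For the Grassmannian this is the character of \cite{JKS}, and $\Psi_{M_L}$ is the Pl\"ucker coordinate $\Delta_L$.

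\begin{Proposition}\label{restrict}
For $g\in N$ we have $\Psi_M(\dot vg)=\varphi_{\pi M}(g)$ if $M\in\fa(v)$, and $\Psi_M(\dot vg)=0$ otherwise.
\end{Proposition}

\begin{proof}
Take a reduced expression $v=s_{i_1}\cdots s_{i_l}$ and put $a_r=\langle s_{i_{r-1}}\cdots s_{i_1}\lambda,\alpha_{i_r}^\vee\rangle$. Elements of $L(\lambda)$ are matrix coefficients $g\mapsto\langle\xi g,\eta\rangle$, where $\xi$ is a vector of weight $\lambda$ in a simple right $G$-module and is killed by the $\mathsf f_i$. The usual $\mathfrak{sl}_2$ calculation gives $\xi\dot v=\xi\,\mathsf e_{i_1}^{(a_1)}\cdots\mathsf e_{i_l}^{(a_l)}$. Hence $\Psi_M(\dot vg)$ is the coefficient of $\tau_1^{a_1}\cdots\tau_l^{a_l}$ in $\varphi_X(\sx_{i_1}(\tau_1)\cdots\sx_{i_l}(\tau_l)g)$.

This coefficient is the Euler integral of $\varphi_{X/X_l}(g)$ over the chains $0=X_0\subseteq\dots\subseteq X_l\subseteq X$ with $X_r/X_{r-1}\cong S_{i_r}^{a_r}$. By Theorem \ref{cats}(a), $a_r$ is the multiplicity of $S_{i_r}$ in the socle of $Q(E)/t_{s_{i_1}\cdots s_{i_{r-1}}}Q(E)$. So $Q(E)$ contains exactly one such chain, and it ends in $t_vQ(E)$. The result follows.
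\end{proof}

For $M\in\fa(v)$ let $\Sigma_M$ be the restriction of $\Psi_M$ to $\widetilde C^v$. Put $\delta_j=\Sigma_{Y_j}$ and $\delta^\lambda=\prod_j\delta_j^{\lambda_j}$. Since $\delta_j(\dot vg)=1$, the $\delta_j$ trivialise the torus bundle $\widetilde C^v\to C^v$. Therefore $\CC[\widetilde C^v]=\CC[C^v][\delta_j^{\pm1}]$ and
\begin{equation}\label{sigma}
\Sigma_M=\delta^{\deg M}\varphi_{\pi M}.
\end{equation}
For Grassmannians and $M\in\su(v)$ this is the character of \cite[Section 10]{Rio}. By \eqref{sigma}, Proposition \ref{extcomp} and the additivity of degree, all the assertions of Theorem \ref{chars}(a) hold for $\Sigma$ on $\rich$. In particular $\Sigma$ is a cluster character, and
\[\cA_{v,w}=\operatorname{span}\{\Sigma_M:M\in\rich\}\]
is a subalgebra of $\CC[\widetilde C^v]$.

\begin{Theorem}\label{loc}
The localisation of $\cA_{v,w}$ at the characters of the projective objects of $\rich$ is isomorphic, by restriction, to $\CC[\widetilde C_{v,w}]$.
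\end{Theorem}

\begin{proof}
By \eqref{sigma} and Theorem \ref{leclerc} we have $\cA_{v,w}[\delta_j^{-1}]=\bS_{v,w}[\delta_j^{\pm1}]$. Inverting the remaining projectives amounts to inverting the $\varphi_{P_a}$. This gives $\CC[C_{v,w}][\delta_j^{\pm1}]=\CC[\widetilde C_{v,w}]$.
\end{proof}

\section{Dual semicanonical bases and minimal lifts}
To pass from Theorem \ref{leclerc} to a basis of $\cA_{v,w}$, we must show that $\kappa$ does not increase when $\varphi_U$ is expanded in the $\rho_Z$. We use the reflection functors of Baumann and Kamnitzer \cite[Section 2]{BK}.

Fix $i\in\II$. For a module $U$ put $\widehat U=\bigoplus_{j\sim i}U_j$. The arrows at $i$ give a complex
\[U_i\xrightarrow{\ \mathrm{out}\ }\widehat U\xrightarrow{\ \mathrm{in}\ }U_i\]
whose first two cohomology groups are $\Hom(S_i,U)$ and $\Ext^1(S_i,U)$. The module $\LL_iU$ is obtained by replacing $U_i$ with $\coker(\mathrm{out})$, and $\RR_iU$ by replacing it with $\ker(\mathrm{in})$. Both constructions keep the other spaces, the arrows between them, and the endomorphism $\nu=\mathrm{out}\circ\mathrm{in}$ of $\widehat U$. The functor $\LL_i$ is left adjoint to $\RR_i$, and the adjunction does not alter maps away from $i$.

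\begin{Lemma}\label{reflect}
Suppose that $v=us_i>u$ with $u\in\quotmax$. If $U\in\cC^v$, then $\Hom(S_i,U)=0$, $\LL_iU\in\cC^u$ and $\kappa_v(U)=\kappa_u(\LL_iU)$.
\end{Lemma}

\begin{proof}
The first claim holds because $V_a^v=\mathcal E_i^\dagger V_a^u$. By the dimension formula $V_a^v\neq V_a^u$ for some $a$, so $S_i\in\cC^u$. Hence $\Ext^1(S_i,V^u(E))=0$, which says that $\ker(\mathrm{in})=\im(\mathrm{out})$ in $V^u(E)$. It follows that $\RR_iV^u(E)=\mathcal E^\dagger_iV^u(E)=V^v(E)$, naturally in $E$. Adjunction now gives an isomorphism of functors on $\cP$,
\[\Hom_\Lambda(U,V^v(-))\cong\Hom_\Lambda(\LL_iU,V^u(-)).\]
An embedding $U\to V^v(E)$ corresponds to a map $\LL_iU\to V^u(E)$ with kernel in $\add S_i$. As $\cC^u$ is closed under submodules and extensions, $\LL_iU\in\cC^u$. Isomorphic functors have isomorphic projective covers, which gives the last claim.
\end{proof}

The next result is due to Baumann \cite{Bau}. We need it for arbitrary modules as well as generic ones, so we include a version of his argument written with generating functions.

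\begin{Lemma}\label{baumann}
On the span of the $\varphi_U$ with $\Hom(S_i,U)=0$ there is an algebra homomorphism $\theta_i$ with $\theta_i\varphi_U=\varphi_{\LL_iU}$. It sends the $\rho_Z$ whose generic module satisfies this condition to distinct dual semicanonical basis elements.
\end{Lemma}

\begin{proof}
For a word $j_1,\dots,j_m$ in $\II\setminus\{i\}$ and $b\in\CC^m$, let $F_X(b)$ be the coefficient of $\tau_1\cdots\tau_m$ in
\[\varphi_X\Big(\prod_{r=1}^m\sx_i(b_r)\,\sx_{j_r}(\tau_r)\,\sx_i(-b_r)\Big).\]
These coefficients are linear in $\varphi_X$. They determine its restriction to $N'(s_i)$, because the Lie algebra of this group is generated by the $\mathrm{Ad}(\sx_i(c))\mathsf e_j$ with $j\neq i$. The top of $\LL_iU$ does not contain $S_i$. So its character is invariant under right multiplication by $\sx_i(\tau)$, and is determined by that restriction. To obtain a linear map $\theta_i$ it therefore suffices to prove
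\begin{equation}\label{reflid}
F_{\LL_iU}(b_1,\dots,b_m)=F_U(-1/b_1,\dots,-1/b_m)\prod_{j_r\sim i}b_r.
\end{equation}

Identify $U_i$ with its image in $\widehat U$, so that $\im\nu\subseteq U_i\subseteq\ker\nu$. A chain counted on either side of \eqref{reflid} induces a flag of type $(j_r)$ in $\bigoplus_{j\neq i}U_j$. This flag is stable under the arrows away from $i$, and its trace on $\widehat U$ is stable under $\nu$. We fix such a flag and compare the two fibres over it.

By \cite[Section 2.3]{Bau}, the space $\widehat U$ has a basis $(\epsilon_r)_{j_r\sim i}$ adapted to the flag, in which $U_i$ and $\ker\nu$ are coordinate subspaces and $\nu$ sends each basis vector to zero or to an earlier one. The basis splits into pairs $\epsilon_q=\nu\epsilon_p$ and singletons. Rescaling the pairs and singletons independently gives a torus action on the fibres. Its fixed points are the admissible chains of coordinate subspaces of $U_i$, respectively of $\widehat U/U_i$.

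In such a chain, each basis vector at vertex $i$ enters between the letters $j_s$ and $j_{s+1}$, for some $0\leq s\leq m$. It contributes the factor $b_{s+1}-b_s$, where $b_0=b_{m+1}=0$. The constraints on different vectors are independent, and are as follows.
\begin{itemize}
\item A pair $\epsilon_q=\nu\epsilon_p$ gives one vector in each module, with $q\leq s<p$.
\item A singleton $\epsilon_r\in U_i$ gives a vector in $U$ only, with $s\geq r$.
\item A singleton $\epsilon_r\notin U_i$ gives a vector in $\LL_iU$ only, with $s<r$.
\end{itemize}
Summing over $s$, the contributions to $F_U(b)$ and $F_{\LL_iU}(b)$ are respectively
\[\prod_{\text{pairs}}(b_p-b_q)\prod_{\text{singletons in }U_i}(-b_r)\qquad\text{and}\qquad\prod_{\text{pairs}}(b_p-b_q)\prod_{\text{singletons not in }U_i}b_r.\]
These satisfy \eqref{reflid}, and integration over the flag proves the identity. The map $\theta_i$ is multiplicative because $\LL_i$ is additive.

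Finally, fix a dimension vector. Consider the open set of modules with $\mathrm{out}$ injective, and the open set of modules of the reflected dimension vector with $\mathrm{in}$ surjective. Both are principal bundles, for the general linear groups at $i$, over the same variety. This variety parametrises the arrows away from $i$, the map $\nu$, and a subspace between $\im\nu$ and $\ker\nu$. Hence $\LL_i$ matches their irreducible components and their generic modules, as in \cite[Section 5]{BK}.
\end{proof}

Choose a length additive factorisation $v=w_0^Ks_{i_1}\cdots s_{i_r}$, and put $\LL=\LL_{i_1}\cdots\LL_{i_r}$ and $\theta=\theta_{i_1}\cdots\theta_{i_r}$. By the two lemmas, $\theta\colon\bS_{v,w_0}\to\CC[N]$ is an algebra homomorphism with $\theta\varphi_U=\varphi_{\LL U}$. It maps the basis of Theorem \ref{leclerc} injectively into the dual semicanonical basis. For $j\in K$ define
\[d_j(f)=\deg_j(\theta f).\]

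\begin{Proposition}\label{kappa}
For non-zero $f,f'\in\bS_{v,w_0}$ we have $d_j(ff')=d_j(f)+d_j(f')$. If $f=\sum a_Z\rho_Z$, then $d_j(f)=\max\{d_j(\rho_Z):a_Z\neq0\}$. For every $U\in\cC^v$,
\[\kappa(U)=\sum_{j\in K}\dim\Hom(S_j,\LL U)\,\varpi_j=\sum_{j\in K}d_j(\varphi_U)\,\varpi_j.\]
\end{Proposition}

\begin{proof}
The first two statements follow from the properties of $\theta$ and Theorem \ref{chars}(c). By Lemma \ref{reflect} we have $\kappa_v(U)=\kappa_{w_0^K}(\LL U)$. For $w_0^K$ the functors $V$ and $Q$ agree, so \eqref{cover} is surjective for every embedding. The minimal lift is then given by the injective envelope, whose degree records the socle. Now apply Theorem \ref{chars}(b).
\end{proof}

In particular $\kappa$ takes the value $\kappa(Z)=\sum_jd_j(\rho_Z)\varpi_j$ on the generic module of $Z$.

\begin{Theorem}\label{basis}
We have
\[\cA_{v,w}=\bigoplus_\lambda\delta^\lambda\cdot\{f\in\bS_{v,w}:d_j(f)\leq\lambda_j\text{ for all }j\in K\}.\]
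A basis is given by the $\delta^\lambda\rho_Z$, where $Z$ is generically in $\cC_{v,w}$ and $\lambda\geq\kappa(Z)$. These are exactly the $\Sigma_M$ for which $M\in\rich$ and $\pi M$ is generic.
\end{Theorem}

\begin{proof}
If $M\in\rich$ then $\deg M\geq\kappa(\pi M)$. So $\Sigma_M$ lies in the right hand side, by \eqref{sigma} and Proposition \ref{kappa}. By the same proposition and Theorem \ref{leclerc}, the right hand side has the stated basis. Each basis element $\delta^\lambda\rho_Z$ is the character of the lift of degree $\lambda$ of a generic module of $Z$.
\end{proof}

For Grassmannians it follows that the three equivalent conditions considered in \cite[Section 11]{Rio} always hold.

\section{Upper cluster algebras}
\begin{Lemma}\label{ufd}
The algebra $\cA_{v,w}$ is factorial, its units are scalars, and each $\delta_j$ is prime.
\end{Lemma}

\begin{proof}
As $\cA_{v,w}$ lies in the polynomial ring $\CC[N][\delta_j]$, its units are scalars and every non-zero non-unit is a product of irreducibles. By Theorem \ref{basis}, a non-zero homogeneous element $\delta^\lambda f$ is divisible by $\delta_j$ exactly when $d_j(f)<\lambda_j$. Since $d_j$ is additive, the homogeneous ideal $(\delta_j)$ is prime. The ring $\bS_{v,w}$ is factorial, being the invariants of a connected unipotent group acting on a polynomial ring. Hence so is $\cA_{v,w}[\delta_j^{-1}]=\bS_{v,w}[\delta_j^{\pm1}]$, and Nagata's criterion applies.
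\end{proof}

By Theorem \ref{lift}, cluster-tilting objects and their mutations correspond in $\rich$ and $\cC_{v,w}$. Let $T=\bigoplus T_a$ be a basic cluster-tilting object of $\rich$ and put $z_a=\Sigma_{T_a}$. Monomials in the $z_a$ are distinct elements of the basis of Theorem \ref{basis}, so the $z_a$ are algebraically independent. Let $\cL_T$ be the polynomial ring in the $z_a$, with the variables of the non-projective summands inverted.

Mutation at a non-projective $T_a$ gives an exchange relation $z_az_a'=m_a+m_a'$, where $m_a$ and $m_a'$ are monomials in the other variables. They are distinct, because the two middle terms in $\cC_{v,w}$ are non-zero and have no common summand. No $\delta_j$ divides both, because $\delta_j$ is prime and does not divide the character of a minimal lift. Thus $T$ defines Leclerc's seed with $|K|$ extra frozen variables. The extra rows of the exchange matrix are determined by homogeneity, so they are compatible with mutation.

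The following proof combines the arguments of \cite{BFZ} and \cite{GLS13}.

\begin{Theorem}\label{upper}
For every cluster-tilting object $T$ of $\rich$ we have
\[\cA_{v,w}=\cL_T\cap\bigcap_a\cL_{\mu_aT}=\bigcap_{T'}\cL_{T'},\]
where $T'$ runs over the mutation class of $T$.
\end{Theorem}

\begin{proof}
We first show that $\Sigma_M\in\cL_T$ for all $M\in\rich$, by induction on $\dim\Ext^1(T,M)$. If this is zero then $M\in\add T$. Otherwise choose $T_a$ with $\Ext^1(T_a,M)\neq0$. Then $z_a\Sigma_M$ is a linear combination of characters $\Sigma_{M'}$ of middle terms of non-split conflations between $T_a$ and $M$. For $M\hookrightarrow M'\twoheadrightarrow T_a$ we have an exact sequence
\[\Hom(T,T_a)\to\Ext^1(T,M)\to\Ext^1(T,M')\to0\]
whose first map is non-zero. Hence $\dim\Ext^1(T,M')<\dim\Ext^1(T,M)$. For the other order use $\Hom(-,T)$ and the 2-CY property. This completes the induction, and so $\cA_{v,w}$ lies in every $\cL_{T'}$.

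Next, each mutable $z_a$ is irreducible in $\cA_{v,w}$. Indeed, a factor of $z_a$ is a unit of $\cL_T$, so up to a scalar it is a Laurent monomial in the mutable variables. It also lies in each $\cL_{\mu_bT}$, where $m_b+m'_b$ is not a unit. So none of its exponents is negative, and any factorisation of $z_a$ is trivial. The same applies to $z_a'$. Distinct variables are not associates, as they are distinct basis elements.

Let $f\in\cL_T\cap\bigcap_a\cL_{\mu_aT}$, and write it as a reduced fraction over the factorial ring $\cA_{v,w}$. Its denominator divides a monomial in the mutable $z_a$. For each $a$, the denominator also divides a monomial in $z_a'$ and the $z_b$ with $b\neq a$, so it is prime to $z_a$. Hence $f\in\cA_{v,w}$.
\end{proof}

\section{Lifting Projective-Injective objects: the opposite necklace}
We now work in the setting of Proposition \ref{grass}, with $I=v^{-1}[k]$. Maximality of $v$ says that $v^{-1}$ is decreasing on $[k]$ and on $[k+1,n]$. The positroid $\mathcal M$ of $C_{v,w}$ has decorated permutation $v^{-1}w$ \cite{KLS}. Its bounded affine lift $f$ is given by
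\[f(w^{-1}(i))=\begin{cases}v^{-1}(i)+n&\text{if }i\leq k,\\ v^{-1}(i)&\text{if }i>k.\end{cases}\]
The necklace and the opposite necklace are the subsets of $\mathbb Z/n$
\[I_{j+1}=\{f(a):a\leq j<f(a)\},\qquad J_j=\{a:a\leq j<f(a)\},\]
and $I_1=I$. The sets $I_{j+1}$ and $J_j$ are the least and greatest elements of $\mathcal M$ in the cyclically shifted Gale order $\leq_{j+1}$. Each of the two families is weakly separated \cite{Pos,OPS}.

We need an explicit description of the subquotients of the $Q_i$. For $A\leq A'$ in $\binom{[n]}i$, put $d(a)=|A\cap[a]|-|A'\cap[a]|\geq0$. Write $A'/A$ for the $\Lambda$-module $M_{A'}/M_A$, formed over $C_{i,n}$ using the embedding that is onto at vertex $n$. Its space at $a$ is $t^{-d(a)}\cO/\cO$, and the arrows act as in $M_A$. We take it to be zero if $i\in\{0,n\}$, and put $Q_0=Q_n=0$.

If $d(j)=0$, then $A'/A$ is the sum of a module supported to the left of $j$ and one supported to the right. The first depends only on the intersections of $A$ and $A'$ with $[j]$, and the second only on their intersections with $[j+1,n]$. The submodules of $Q_i=[n-i+1,n]/[i]$ are the $A/[i]$. Comparing dimension vectors gives $t_uQ_i=u^{-1}[i]/[i]$, and hence
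\begin{equation}\label{skew}
P_i=w^{-1}[i]/v^{-1}[i],\qquad V_i^w=w_0[i]/w^{-1}[i].
\end{equation}

For $j\in[n]$ define
\[p(j)=|I\cap[j+1,n]|,\qquad q(j)=|I\cup[j+1,n]|.\]
As $j$ decreases from $n$, these numbers start at $(0,k)$, and at each step one of them increases by one. So every $i\in[n-1]$ occurs as some $p(j)$ or $q(j)$.

\begin{Proposition}\label{necklace}
Fix $j\in[n]$ and write $p=p(j)$, $q=q(j)$. Then $J_j\geq I$ and
\[\pi(M_{J_j})\cong P_p\oplus P_q.\]
Let $H_j$ be the greatest $k$-subset with $|H_j\cap[j]|=|J_j\cap[j]|$. Then $H_j/J_j\cong V^w_p\oplus V^w_q$.
\end{Proposition}

\begin{proof}
By the maximality of $v$ we have $v^{-1}[p]=I\cap[j+1,n]$ and $v^{-1}[q]=I\cup[j+1,n]$. If $u\geq v$, then $u^{-1}[i]\geq v^{-1}[i]$ for all $i$, and therefore
\[u^{-1}[p]\subseteq[j+1,n]\subseteq u^{-1}[q].\]
So $\Phi(u)=u^{-1}[p]\cup(u^{-1}[q]\cap[j])$ is a $k$-subset with exactly $p$ elements greater than $j$. For $v\leq u\leq u'$ we have $\Phi(u)\leq\Phi(u')$, and splitting at vertex $j$ gives
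\[\Phi(u')/\Phi(u)\cong\big(u'^{-1}[p]/u^{-1}[p]\big)\oplus\big(u'^{-1}[q]/u^{-1}[q]\big).\]

Clearly $\Phi(v)=I$. We claim that $\Phi(w)=J_j$. Let $a=w^{-1}(i)$. If $a\leq j$, then $a\in J_j$ exactly when $f(a)>j$. This means $v^{-1}(i)\in I\cup[j+1,n]$, that is, $i\leq q$. If $a>j$, then $a\in J_j$ exactly when $f(a)-n>j$. This means $v^{-1}(i)\in I\cap[j+1,n]$, that is, $i\leq p$. The claim follows.

Finally, $\Phi(w_0)$ consists of the largest $k-p$ elements of $[j]$ and the largest $p$ elements of $[n]$, so it equals $H_j$. Apply the splitting to $(u,u')=(v,w)$ and $(w,w_0)$, and use \eqref{skew}.
\end{proof}

\section{The conjecture for Gorenstein-injectives}
We recall the necklace algebra of \cite{JKS3}. Every $M_L[t^{-1}]$ is isomorphic to the unique simple module over $C[t^{-1}]\cong\mathrm{Mat}_n(\CC((t)))$. Define the order
\[B=\{b\in C[t^{-1}]:bM_L\subseteq M_L\text{ for all }L\in\mathcal M\}\supseteq C.\]
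Scale the $M_L$ so that they agree at vertex $j$. Then $Be_j$ is their intersection and $(e_jB)^\vee$ is their sum. With this scaling, $M_L\subseteq M_{L'}$ if and only if $L\leq_{j+1}L'$ \cite[Lemma 4.2]{Rio}. So, as left $C$-modules,
\[B\cong\bigoplus_jM_{I_j},\qquad B^\vee\cong\bigoplus_jM_{J_j},\qquad Be_n\cong M_I.\]
Both $B$ and $B^\vee$ are rigid over $C$, by weak separation and \cite[Proposition 5.6]{JKS}.

The category $\CM(B)$ of $B$-lattices is the full subcategory of $\CM(C)$ consisting of quotients of sums of copies of $B$. Its injective objects form $\add B^\vee$, and $\Ext^1_B\subseteq\Ext^1_C$ on it. A $B$-lattice $M$ contains $Be_n\otimes e_nM$, so $\CM(B)\subseteq\fa(v)$. Put
\[\GI(B)=\{M\in\CM(B):\Ext^1_C(B^\vee,M)=0\},\qquad D=C^\vee/B^\vee.\]

\begin{Lemma}\label{torsion}
Let $M\in\CM(C)$, and let $U$ be a $C$-module with $e_nU=0$.
\begin{enumerate}
\item[(a)] $M\in\CM(B)$ if and only if every map $M\to C^\vee$ has image in $B^\vee$.
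\item[(b)] $M\in\GI(B)$ if and only if $\Hom_C(M,D)=0$.
\item[(c)] $U\in\cC_w$ if and only if $\Hom_C(U,D)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For a $B$-lattice, both $\Hom(M,B^\vee)$ and $\Hom(M,C^\vee)$ equal $M^\vee$. Conversely, embed $M$ in $(C^\vee)^r$ with torsion-free cokernel. If the image lies in $(B^\vee)^r$, then $M=(B^\vee)^r\cap M[t^{-1}]$, which is stable under $B$.

(b) Use (a), the symmetry of $\Ext^1_C$, and the exact sequence
\[0\to\Hom(M,B^\vee)\to\Hom(M,C^\vee)\to\Hom(M,D)\to\Ext^1_C(M,B^\vee)\to0.\]

(c) We have $D=\bigoplus_j(e_jC)^\vee/M_{J_j}$, and $(e_jC)^\vee$ is the largest $C$-lattice that agrees with $M_{J_j}$ at vertex $j$. So the submodules of the $j$th summand that vanish at vertex $n$ are the $L/J_j$ with $L\geq J_j$ and $|L\cap[j]|=|J_j\cap[j]|$. The largest is $H_j/J_j$. By Proposition \ref{necklace},
\[\Hom_C(U,D)=\bigoplus_{j\in[n]}\Hom_\Lambda\big(U,V^w_{p(j)}\oplus V^w_{q(j)}\big).\]
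Every $V_i^w$ occurs on the right, so this vanishes exactly when $U\in\cC_w$.
\end{proof}

Neither of $\rich$ and $\GI(B)$ need contain the other. We compare them inside
\[\cH=\{M\in\fa(v):\pi M\in\cC_{v,w}\}.\]

\begin{Proposition}\label{common}
The category $\cH$ is an extension closed subcategory of $\CM(B)$ which contains $\rich$ and $\GI(B)$. The projective objects of $\cC_{v,w}$ form $\add\pi(B^\vee)$.
\end{Proposition}

\begin{proof}
Let $M\in\cH$ and take a map $M\to C^\vee$. The kernel of $M\to\pi M$ lies in $\add M_I\subseteq\CM(B)$, so it maps into $B^\vee$. The composite $M\to D$ therefore factors through $\pi M$, and is zero by Lemma \ref{torsion}(c). Hence $M\in\CM(B)$ by Lemma \ref{torsion}(a). Extension closure holds because $\pi$ is exact on $\CM(B)$.

The inclusion of $\rich$ holds by definition. If $M\in\GI(B)$, then $\Hom(\pi M,D)\subseteq\Hom(M,D)=0$, so $\pi M\in\cC_w$. The last statement follows from Proposition \ref{necklace}.
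\end{proof}

The following facts are dual to results of \cite{JKS3} on $\GP(B)$. We include a proof, which makes no connectedness assumption on the positroid.

\begin{Lemma}\label{gorenstein}
Every $M\in\CM(B)$ fits in an exact sequence $M\hookrightarrow\beta\twoheadrightarrow M'$ with $\beta\in\add B^\vee$ and $M'\in\GI(B)$. The module $B^\vee$ is a tilting $B$-module of projective dimension at most one. The category $\GI(B)$ is Frobenius, with projective objects $\add B^\vee$.
\end{Lemma}

\begin{proof}
Dualising a projective cover of $M^\vee$ gives such a sequence in $\CM(B)$. We have $\beta\in\GI(B)$ by rigidity, and then $M'\in\GI(B)$ by Lemma \ref{torsion}(b). It follows that
\[\Ext^2_B(B^\vee,M)\cong\Ext^1_B(B^\vee,M')\subseteq\Ext^1_C(B^\vee,M')=0.\]
Taking $M$ to be a second syzygy of $B^\vee$ shows that $B^\vee$ has projective dimension at most one.

This argument used only the rigidity of $B^\vee$. Since $B$ is also rigid, it applies to $B^{op}\supseteq C^{op}\cong C_{n-k,n}$. Dualising the resulting resolution gives an exact sequence $B\hookrightarrow\beta^0\twoheadrightarrow\beta^1$ with $\beta^0,\beta^1\in\add B^\vee$. So $B^\vee$ is tilting.

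For $M\in\GI(B)$, every map $B\to M$ extends to $\beta^0$. Hence a right $\add B^\vee$-approximation of $M$ is surjective. Its kernel lies in $\GI(B)$ by the long exact sequence for $\Hom_C(B^\vee,-)$. The objects of $\add B^\vee$ are projective and injective in $\GI(B)$, and we have shown that there are enough of them.
\end{proof}

\begin{Theorem}\label{GI}
Let $v\in\quotmax$ and $w\geq v$, with $K=\{k\}$ in type $A_{n-1}$.
\begin{enumerate}
\item[(a)] The module $B_{v,w}$ is a tilting $B$-module of projective dimension at most one.
\item[(b)] The inclusions of $\rich$, $\GI(B)$ and $\cH$ into $\Mod B$ induce equivalences of bounded derived categories.
\item[(c)] The functor $\pi$ induces a triangle equivalence $\underline{\GI}(B)\cong\underline\cC_{v,w}$, and $\add\pi(\GI(B))=\cC_{v,w}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $T=B_{v,w}$. Let $M\in\cH$ be given by $U\subseteq V(E)$, and let $U\subseteq V(E_U)$ be the minimal lift of $U$. By Lemma \ref{approx}, the diagonal embedding $U\subseteq V(E_U\oplus E)$ defines an object $\widehat M\in\rich$. Projection to $E$ gives a conflation in $\cH$,
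\begin{equation}\label{hat}
M_I^r\hookrightarrow\widehat M\twoheadrightarrow M,\qquad\text{with }\pi\widehat M\cong\pi M.
\end{equation}

(a) Take $M=B^\vee$ in \eqref{hat}. By Proposition \ref{common} and Theorem \ref{lift} we have $\add T=\add(\widehat M\oplus M_I)$. As $M_I=Be_n$ is projective, Lemma \ref{gorenstein} shows that $T$ has projective dimension at most one. It is rigid over $C$, hence over $B$. The thick subcategory that it generates contains $B^\vee$, hence also $B$. So $T$ is tilting.

(b) Applying $\Hom_B(T,-)$ to \eqref{hat} and using (a) gives $\Ext^1_B(T,\cH)=0$. Composing \eqref{hat} with a projective cover of $\widehat M$ in $\rich$ shows that $\cH$ has enough projectives, all in $\add T$.

Thus each of the three categories is extension closed in $\Mod B$ and has enough projectives. In each case the projectives have no higher extensions over $B$ with objects of that category. By dimension shifting, all Ext groups in the category agree with those in $\Mod B$. Hence the three functors to $\Db(\Mod B)$ are fully faithful.

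They are also essentially surjective. Syzygies of $B$-modules are lattices, so $\CM(B)$ generates $\Db(\Mod B)$ as a triangulated category. By Lemma \ref{gorenstein} so does $\GI(B)$, and hence so does $\cH$. By \eqref{hat} so does $\rich$.

(c) The stable category of a Frobenius category is the quotient of its bounded derived category by the bounded complexes of projectives \cite{KV}. Both $T$ and $B^\vee$ generate $\per B$. So (b) gives equivalences
\[\underline{\mathrm R}(v,w)\xrightarrow{\ \sim\ }\Db(\Mod B)/\per B\xleftarrow{\ \sim\ }\underline{\GI}(B).\]
The exact functor $\pi\colon\cH\to\cC_{v,w}$ induces a triangle functor
\[\Db(\Mod B)\cong\Db(\cH)\to\Db(\cC_{v,w})\to\underline\cC_{v,w}.\]
This kills $T$, so it descends to a functor $\overline\pi$ on $\Db(\Mod B)/\per B$. The composites of $\overline\pi$ with the two equivalences above are the functors induced by $\pi$. The first composite is an equivalence by Theorem \ref{lift}. Hence $\overline\pi$ is an equivalence, and so is the second composite.

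Every $U\in\cC_{v,w}$ is therefore a summand of $\pi M\oplus P$, for some $M\in\GI(B)$ and some projective $P$. Proposition \ref{common} gives $P\in\add\pi(B^\vee)$ and $\pi(\GI(B))\subseteq\cC_{v,w}$. This proves the last equality.
\end{proof}

\section{Examples and comparison of cluster structures}
Theorems \ref{lift} and \ref{GI} give a bijection between the cluster-tilting objects of $\GI(B)$ and those of $\rich$, which commutes with mutation. Both categories lie in $\fa(v)$, so \eqref{sigma} computes the restrictions of their characters to $\widetilde C^v$. The exchange ratio of a non-projective summand is the quotient of the characters of the middle terms of its two exchange conflations.

\begin{Corollary}\label{quasi}
The frozen variables of $\GI(B)$ and of $\rich$ generate the same group of Laurent monomials. Corresponding cluster variables differ by an element of this group, and corresponding exchange ratios are equal. That is, corresponding cluster structures quasi-coincide.
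\end{Corollary}

\begin{proof}
Let $\Gamma$ be the group generated by the frozen variables of $\rich$. If $M\in\GI(B)$ and $\pi M=U\oplus P$ with $P$ projective, then \eqref{sigma} gives $\Sigma_M\in\Gamma\cdot\Sigma_{\widetilde U}$. This proves the claim about cluster variables, and shows that the frozen variables of $\GI(B)$ lie in $\Gamma$.

Conversely, for $T'\in\add B_{v,w}$ take a sequence $T'\hookrightarrow\beta\twoheadrightarrow M'$ as in Lemma \ref{gorenstein}. Its image in $\cC_{v,w}$ splits, so $\pi M'$ is projective. Then $M'\in\add B^\vee$ by Theorem \ref{GI}(c), and $\Sigma_{T'}=\Sigma_\beta/\Sigma_{M'}$. So the two groups agree.

Finally, let $M^*\hookrightarrow M''\twoheadrightarrow M$ be an exchange conflation in either category. Its image is the sum of the exchange conflation $U^*\hookrightarrow U''\twoheadrightarrow U$ of $\cC_{v,w}$ and a split sequence of projectives. Hence $\Sigma_{M''}/\Sigma_{M\oplus M^*}=\varphi_{U''}/\varphi_{U\oplus U^*}$. Dividing by the same identity for the opposite conflation shows that both categories have the exchange ratios of $\cC_{v,w}$.
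\end{proof}

Pressland \cite{Pre} proved that the cluster structures coming from $\GI(B)$ and $\GP(B)$ quasi-coincide. With the corollary, this explains the comparison made in the last example of \cite{Rio}, which we now revisit.

\begin{Example}
Let $k=3$, $n=7$, $v^{-1}=5217643$ and $w^{-1}=7635421$, so that $I=125$. Proposition \ref{necklace} gives the following table.
\[\begin{array}{c|ccccccc}
j&1&2&3&4&5&6&7\\\hline
J_j&167&127&237&347&345&356&367\\
\pi M_{J_j}&P_2&P_1&P_1\oplus P_6&P_1\oplus P_5&P_5&P_4&P_3
\end{array}\]
The sets $125$ and $367$ are not weakly separated, and the minimal lift of $P_3$ is the rank two summand of $B_{v,w}$ found in \cite{Rio}. The non-projective indecomposables have labels $137,346,267,357$ in $\GI(B)$, and $135,126,267,357$ in $\rich$. On $\widetilde C^v$, formula \eqref{sigma} gives
\[\Delta_{137}=\Delta_{135}\,\Delta_{127}/\Delta_{125},\qquad\Delta_{346}=\Delta_{126}\,\Delta_{345}/\Delta_{125},\]
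in agreement with Corollary \ref{quasi}.
\end{Example}

\begin{Example}
Take type $A_2$ with $K=\{1,2\}$, $v=s_1$ and $w=w_0$. Then $V_1^v=S_2$, $V_2^v=Q_2$ and $\cC_{v,w}=\add(S_2\oplus Q_2)$. We have $\LL_1S_2=Q_1$ and $\LL_1Q_2=S_2$. By Proposition \ref{kappa}, $\kappa(S_2)=\varpi_1$ and $\kappa(Q_2)=\varpi_2$. So $\kappa$ is not the socle of the unreflected module.

The indecomposables of $\rich$ are $Y_1$, $Y_2$, $\widetilde S_2$ and $\widetilde Q_2$. Their characters are the flag minors $\Delta_2$, $\Delta_{12}$, $\Delta_3$ and $\Delta_{23}$, and $\cA_{v,w}$ is the polynomial ring in these. The object $(E_2,S_2)$ lies in $\fa(v)$ but not in $\su(v)$. Its character $\Delta_{13}=\Delta_3\Delta_{12}/\Delta_2$ does not belong to $\cA_{v,w}$. Thus $\cA_{v,w}$ can be strictly smaller than the multi-homogeneous coordinate ring of the Schubert variety, and the filtration in Theorem \ref{basis} is not the one given by that ring.
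\end{Example}

\end{document}
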